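\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ddc}{dd^c}
\newcommand{\FS}{{\rm FS}}
\newcommand{\an}{{\rm an}}
\newcommand{\red}{{\rm red}}
\newcommand{\Res}{{\rm Res}}

\title[Uniqueness of limit Green currents]{Uniqueness of limit Green currents for degenerating endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

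\begin{document}

\begin{abstract}
Let $(f_t)$ be a one-parameter algebraic family of endomorphisms of $\P^k$ of degree $d\geq 2$ which is defined over $\Qb$ and degenerates at $t=0$. Let $T_t$ be the Green current of $f_t$. We show that for every $1\leq p\leq k$ the currents $T_t^p$ converge as $t\to0$, on $\P^k$ and on every model defined over $\Qb$. In particular the equilibrium measures converge. The mass that their limit gives to a $\Qb$-subvariety of the special fiber is computed by the non-Archimedean equilibrium measure. For families over $\Qb$, this extends the theorem of DeMarco and Faber from $k=1$ to all dimensions. The convergence also holds for polarized endomorphisms and for H\'enon maps. The proof adapts the Dini criterion for uniqueness of tangent currents due to Blel--Demailly--Mouzali and Nguy\^en--Truong.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a smooth projective curve. Let $(f_t)$ be an algebraic family of endomorphisms of $\P^k$ of degree $d\geq2$, parametrized by a Zariski open set $B^\circ\subset B$. We write $\ddc=\frac i\pi\partial\overline\partial$ and $\omega_\FS=\ddc\log\|z\|$. The \emph{Green current} $T_t:=\lim d^{-n}(f_t^n)^*\omega_\FS$ has continuous potentials, and $\mu_t:=T_t^k$ is the \emph{equilibrium measure} of $f_t$, see \cite{DS}.

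Fix a point of $B\setminus B^\circ$ and a local coordinate $t$ centered there. A \emph{model} is an irreducible projective variety $Y\to B$ identified with $\P^k\times B^\circ$ over $B^\circ$. On any model, the currents $T_t^p$ have bounded mass and accumulate on the special fiber $Y_0$ as $t\to0$. This paper is about the question whether they have a single limit. We first review what is known.

\subsection{Degenerations for $k=1$}

In dimension one the answer is positive.

\begin{theorem}[DeMarco--Faber \cite{DF}]\label{T:DF}
For a meromorphic family of rational maps which degenerates at $t=0$, the measures $\mu_t$ converge on $\P^1$. The limit is a countable sum of atoms. It is determined by the equilibrium measure of the induced map on the Berkovich line over $\C((t))$.
\end{theorem}

Okuyama \cite{Ok} complemented the proof, and Irokawa \cite{Ir} extended the result to snc models. Potentials behave worse than measures. DeMarco and Okuyama \cite{DO} constructed families whose escape rates, once the logarithmic term is removed, are unbounded near $t=0$. They also showed that their construction cannot be carried out over $\Qb$.

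\subsection{Degenerations for $k>1$ and the hybrid limit}

The family induces an endomorphism of the Berkovich space $\P^{k,\an}$ over $\C((t))$. Let $\mu^\an$ be its equilibrium measure. The hybrid space is obtained by adding $\P^{k,\an}$ to the fibers $\P^k\times\{t\}$, $t\neq0$, as a special fiber.

\begin{theorem}[Favre \cite{Fa}]\label{T:Favre}
As $t\to0$, the measures $\mu_t$ converge to $\mu^\an$ on the hybrid space.
\end{theorem}

The hybrid topology only records powers of $|t|$. So this theorem leaves open the convergence on a fixed model, even on $\P^k$ itself; compare the questions in \cite[Section 5]{Fa}. Consider for instance $f_t(z,w)=(z^2,w^2/t)$. Here $\mu^\an$ is a Dirac mass which reduces to the generic point of the line $\{w=0\}$. Theorem \ref{T:Favre} says that limits of $\mu_t$ lie on this line, but not that they equal the Haar measure of the unit circle. In general $\mu^\an$ may reduce to infinitely many subvarieties of various dimensions.

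\subsection{Tangent currents and Dini conditions}

A similar uniqueness question arises for the dilates $T_{(t)}$ of a positive closed current. They need not converge \cite{Ki}. Blel, Demailly and Mouzali \cite{BDM} proved that they do under a Dini condition, and Nguy\^en and Truong \cite{NT} extended this to dilations normal to a submanifold. The key idea is to study $h(t)=\langle T_{(t)},\Phi\rangle$ as a function of the \emph{complex} parameter $t$. Its Laplacian is bounded by a trace mass, and the Dini condition makes the potential of this mass finite at $0$.

We apply this idea to $h(t)=\langle T_t^p,\Phi\rangle$. Two things have to be added. The first is a proof of the Dini condition, which will be arithmetic. The second is a substitute for homogeneity. For dilates, the Laplacian of $h$ is bounded pointwise by a radial function. Here it is only bounded by a measure, so the Dini condition only gives convergence of averages of $h$. We show that $h$ is almost constant on the discs $|t-t_0|<|t_0|^K$, with $K$ independent of $t_0$, and this is enough.

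\subsection{Admissible families and their mass indicators}

Let $\Delta:=\{|t|<r_0\}$ with $r_0\leq1/e$. Put $\Delta^*:=\Delta\setminus\{0\}$ and $L=L(t):=\log(1/|t|)$.

\begin{definition}\label{D:adm}\rm
An \emph{admissible family} consists of the following data over a neighborhood of $\overline\Delta$.
\begin{enumerate}
\item A complex manifold $X$ of dimension $k+1$ with an embedding $y:X\to\P^M$, and a proper holomorphic map $\pi$ to the base, which is a submersion with connected fibers $X_t$ over $t\neq0$.
\item A holomorphic map $x:X\to\P^N$, generically finite on $X_t$ for $t\neq0$.
\item Homogeneous polynomial maps $F_t$ of $\C^{N+1}$ of degree $d\geq2$, holomorphic in $t$.
\end{enumerate}
We require a constant $c>0$ such that, for every local lift $\tilde x$ of $x$ to $\C^{N+1}\setminus\{0\}$, the maps $A_j:=F_t^j(\tilde x)$ satisfy
\begin{equation}\label{e:adm}
\|A_{j+1}\|\geq|t|^c\|A_j\|^d\qquad\text{on } X^*:=\pi^{-1}(\Delta^*),\quad j\geq0.
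\end{equation}
The family is \emph{defined over $\Qb$} if $X$ is an open part of a smooth projective variety fibered over a curve, and if these varieties, the maps $\pi,x,y$, the coordinate $t$ and the coefficients of $F_t$ are algebraic and defined over $\Qb$.
\end{definition}

On $X^*$ we set
$$\omega:=y^*\omega_\FS,\qquad x_j:=[A_j],\qquad \omega_j:=x_j^*\omega_\FS,\qquad\theta_j:=d^{-j}\omega_j .$$
The limit $\Theta:=\lim\theta_j$ exists and has continuous potentials, see \eqref{e:green} below. We put $T_t:=\Theta|_{X_t}$.

Fix $1\leq p\leq k$. The first indicator is the measure
$$\nu:=\pi_*\big((\omega+\Theta)\wedge\Theta^p\wedge\omega^{k-p}\big)\qquad\text{on }\Delta^*.$$
For the second, let $\ell=(\ell_1,\ldots,\ell_k)$ be random linear forms with independent standard complex Gaussian coefficients, and let $\E$ denote the expectation. Almost surely, the curve
$$\Sigma_{j,\ell}:=\{\ell_1(x_j)=\cdots=\ell_p(x_j)=0,\ \ \ell_{p+1}(y)=\cdots=\ell_k(y)=0\}\subset X^*$$
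is a smooth branched covering of $\Delta^*$. Let $D_j$ be its degree and $R_{j,\ell}$ its ramification divisor. The mean branching per sheet is the measure
$$\rho_j:=D_j^{-1}\,\E\,\pi_*R_{j,\ell}\qquad\text{on }\Delta^*.$$

\subsection{Statement of the main results}

The first main result answers the question for all families over $\Qb$, in every dimension and bidegree.

\begin{theorem}\label{T:main_1}
Let $(f_t)$ be an algebraic family of endomorphisms of $\P^k$ of degree $d\geq2$ and let $Y$ be a model, both defined over $\Qb$. Then for every $1\leq p\leq k$ the currents $T_t^p$ converge on $Y$ as $t\to0$. In particular, $\mu_t$ converges to a probability measure $\mu_0$ on $Y_0$.
\end{theorem}

The second one extends the non-Archimedean description in Theorem \ref{T:DF}. Let $\red$ be the reduction map, which sends a valuation in $\P^{k,\an}$ to its center in the scheme $Y_0$.

\begin{theorem}\label{T:main_2}
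In the situation of Theorem \ref{T:main_1}, every closed algebraic subset $W\subset Y_0$ defined over $\Qb$ satisfies
$$\mu_0(W)=\mu^\an\big(\red^{-1}(W)\big).$$
\end{theorem}

Theorem \ref{T:main_1} comes from the following criterion, which also gives a formula for the limit.

\begin{theorem}\label{T:main_3}
Consider an admissible family such that
$$\text{\rm(a)}\quad\int_{\Delta^*}L\,d\nu<\infty,\qquad\qquad\text{\rm(b)}\quad\int_{\Delta^*}L\,d\rho_j=O(d^j).$$
Then $T_t^p\to\ddc\big(\log|t|\cdot\Theta^p\big)$ on $\pi^{-1}(\Delta)$ as $t\to0$, where $\log|t|\cdot\Theta^p$ is extended by zero across $X_0$. Conditions {\rm(a)} and {\rm(b)} hold for every admissible family defined over $\Qb$.
\end{theorem}

Condition (a) means that $r^{-1}\nu(\{|t|<r\})$ is integrable near $r=0$. It is the analogue of the Dini conditions in \cite{BDM,NT}.

\begin{corollary}\label{C:main}
For one-parameter algebraic families defined over $\Qb$, the following objects converge at every degenerate parameter, on every projective model of the underlying family of varieties that is defined over $\Qb$:
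\begin{enumerate}
\item the currents $T_t^p\wedge[Z_t]$, where $T_t$ is the Green current of an endomorphism of $\P^N$ and $Z_t\subset\P^N$ is an irreducible subvariety of dimension at least $p$;
\item the Green currents of all bidegrees and the equilibrium measures of polarized endomorphisms of irreducible projective varieties;
\item the measures of maximal entropy of H\'enon maps of $\C^2\subset\P^2$.
\end{enumerate}
\end{corollary}

\begin{remark}\rm
For families with transcendental coefficients, we obtain convergence only when (a) and (b) are satisfied. No rate of convergence is claimed.
\end{remark}

Several other known ideas enter the proof. Counting unramified sheets and bounding their diameters by their areas is the method of Briend and Duval \cite{BD}. The use of Liouville-type inequalities to control Green potentials appears in \cite{JR,DO}. Letting the number of iterations depend on the size of the parameter is a device of Ingram \cite{In}.

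The plan is as follows. Section \ref{S:prep} collects basic facts. Section \ref{S:tools} expresses $\rho_j$ through an entropy. Section \ref{S:global} proves (a) and (b) over $\Qb$. Section \ref{S:local} bounds the oscillation of $T_t^p$ on small discs. Section \ref{S:proof} proves Theorem \ref{T:main_3}, and Section \ref{S:appl} deduces the other statements.

\section{Preparatory results}\label{S:prep}

We fix an admissible family and $1\leq p\leq k$. Unless stated otherwise, $C$ denotes a constant which depends only on these data and on the test form under consideration.

\subsection{Green currents}

The function $w_j:=d^{-j-1}\log(\|A_{j+1}\|/\|A_j\|^d)$ is well defined and smooth on $X^*$. Put $g_j:=\sum_{i\geq j}w_i$. By \eqref{e:adm},
\begin{equation}\label{e:green}
\theta_{j+1}=\theta_j+\ddc w_j,\qquad\Theta=\theta_j+\ddc g_j,\qquad|w_j|+|g_j|\leq Cd^{-j}L.
\end{equation}
The differential at $[v]$ of the map induced by $F_t$ on $\P^N$ has norm at most $C\|v\|^d/\|F_t(v)\|$. So \eqref{e:adm} also gives
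\begin{equation}\label{e:lip}
\omega_{j+1}\leq e^{CL}\omega_j\qquad\text{on }X_t.
\end{equation}
The integral over $X_t$ of a product of $k$ factors taken among $\omega$, $\Theta$ and the $\theta_j$ is cohomological. It is therefore bounded independently of $t$ and of the indices. We set
$$\alpha_j:=\theta_j^p\wedge\omega^{k-p},\qquad c_0:=\int_{X_t}\alpha_j>0,\qquad\nu_j:=\pi_*\big((\omega+\theta_j)\wedge\alpha_j\big).$$

Let $\Phi$ be a smooth real $(k-p,k-p)$-form with compact support in $\pi^{-1}(\Delta)$. For $t\in\Delta^*$ put
$$h(t):=\langle T_t^p,\Phi\rangle,\qquad h_n(t):=\int_{X_t}\theta_n^p\wedge\Phi.$$

\begin{lemma}\label{L:basic}
On $\Delta^*$ the following properties hold.
\begin{enumerate}
\item $h$ is bounded and continuous, and $|h-h_n|\leq Cd^{-n}L$.
\item $\ddc h=\pi_*(\Theta^p\wedge\ddc\Phi)$, and this measure is bounded in absolute value by $C\nu$.
\item $\nu-\nu_j=\ddc E_j$ for a function $E_j$ with $|E_j|\leq Cd^{-j}L$.
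\end{enumerate}
\end{lemma}

\begin{proof}
The mass of $T_t^p$ is $c_0$, so $h$ is bounded. We have $\Theta^p-\theta_n^p=\ddc(g_nS)$ with $S=\sum_{a<p}\Theta^a\wedge\theta_n^{p-1-a}$, and likewise on each fiber. Integrating by parts on $X_t$ and using \eqref{e:green} gives (1).

The formula in (2) holds for $h_n$ and $\theta_n$. It passes to the limit because the potentials converge locally uniformly. The bound follows from $\pm\ddc\Phi\leq C\omega^{k-p+1}$.

In the same way, $(\omega+\Theta)\wedge\Theta^p-(\omega+\theta_j)\wedge\theta_j^p=\ddc(g_jS')$, where $S'$ is a sum of $2p+1$ products of $p$ factors among $\omega,\theta_j,\Theta$. Take $E_j:=\pi_*(g_jS'\wedge\omega^{k-p})$. As $\pi_*(S'\wedge\omega^{k-p})$ is a constant independent of $j$, we get (3).
\end{proof}

\subsection{Random curves}

Let $\sigma_1,\ldots,\sigma_k$ be the sections defining $\Sigma_{j,\ell}$. They belong to line bundles $\mathcal L_1,\ldots,\mathcal L_k$, equal to $x_j^*\mathcal O(1)$ or $y^*\mathcal O(1)$, which carry the Fubini--Study metrics.

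\begin{lemma}\label{L:curves}
For almost every $\ell$, the $\sigma_a$ vanish transversally, and $\Sigma_{j,\ell}$ is a finite branched covering of $\Delta^*$ of degree $D_j=c_0d^{pj}$. Moreover $\E[\Sigma_{j,\ell}]=\omega_j^p\wedge\omega^{k-p}$. The same formula holds on each fiber $X_t$ for the $0$-cycle $\Sigma_{j,\ell}\cap X_t$.
\end{lemma}

\begin{proof}
The linear systems have no base points on $X^*$. So transversality follows from Bertini's theorem, and the last assertions are Crofton's formula.

The incidence set $\{(z,\ell):z\in\Sigma_{j,\ell}\}$ is a vector bundle over $X^*$, hence a connected manifold. The map $(z,\ell)\mapsto(\pi(z),\ell)$ is proper between manifolds of equal dimension. Its degree is the intersection number $c_0d^{pj}>0$. The points having a fiber of positive dimension thus form an analytic set of codimension at least $2$. Its projection to the space of $\ell$ has measure zero.
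\end{proof}

\section{Technical tools}\label{S:tools}

We relate $\rho_j$ to the entropy of the measures $\alpha_j|_{X_t}$. The relation is in the spirit of the link between discriminants and the Mabuchi energy \cite{Pa}.

\subsection{The entropy}

Let $\lambda_t$ be the volume form on $X_t$ defined by $\lambda_t\wedge i\,dt\wedge d\bar t=\omega^{k+1}$. Define a smooth function $J_j\geq0$ on $X^*$ and a function $\Lambda_j$ on $\Delta^*$ by
$$\omega_j^p\wedge\omega^{k-p}|_{X_t}=J_j\lambda_t,\qquad\Lambda_j(t):=\int_{X_t}\log J_j\ \alpha_j.$$
We give $K_X$ the metric induced by $\omega$, up to a constant factor chosen below. Its Chern form $\kappa$ is smooth across $X_0$, so $\pm\kappa\leq C\omega$.

\begin{lemma}\label{L:entropy}
We have $|\Lambda_{j+1}-\Lambda_j|\leq CL$.
\end{lemma}

\begin{proof}
On $\C^{N+1}\setminus\{0\}$, the form $\omega_\FS^p$ is a positive multiple of
$$\|z\|^{-2(p+1)}\sum_Ii^{p^2}\eta_I\wedge\overline\eta_I .$$
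Here $\eta_I$ is the contraction of $dz_I$, $|I|=p+1$, with the Euler vector field. By unitary invariance it is enough to check this at $(1,0,\ldots,0)$, where it is clear.

Apply this formula to $\omega_j^p$ and to $\omega^{k-p}$. It shows that $J_j$ is a sum of squared norms of holomorphic sections of
$$K_X\otimes x_j^*\mathcal O(p+1)\otimes y^*\mathcal O(k-p+1).$$
Since $c_0>0$, the function $J_j$ is not identically zero on $X_t$. Hence $\log J_j$ is integrable on $X_t$ and
\begin{equation}\label{e:qpsh}
\ddc\log J_j\geq-C(\omega_j+\omega)\qquad\text{on }X_t.
\end{equation}
Now write
$$\Lambda_{j+1}-\Lambda_j=\int_{X_t}\log\frac{J_{j+1}}{J_j}\,\alpha_{j+1}+\int_{X_t}\log J_j\,(\alpha_{j+1}-\alpha_j).$$
The first integral is at most $CL$ by \eqref{e:lip}. It is nonnegative by Jensen's inequality, because $\int_{X_t}(J_j/J_{j+1})\,\alpha_{j+1}\leq d^{-p}c_0$.

The second integral equals $\int_{X_t}w_j\,\ddc\log J_j\wedge S$, where $S=\sum_{a<p}\theta_j^a\wedge\theta_{j+1}^{p-1-a}\wedge\omega^{k-p}$. The measure $\ddc\log J_j\wedge S$ has total integral zero. By \eqref{e:qpsh}, its total variation is at most
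$$C\int_{X_t}(\omega_j+\omega)\wedge S\leq Cd^j.$$
As $|w_j|\leq Cd^{-j}L$, the lemma follows.
\end{proof}

\subsection{A potential for the branching}

\begin{lemma}\label{L:branch}
On $\Delta^*$ we have $\rho_j=\ddc u_j+\gamma_j$, where the function $u_j$ and the measure $\gamma_j$ satisfy
$$\Big|u_j-\frac{\Lambda_j}{2c_0}\Big|\leq C,\qquad|\gamma_j|\leq Cd^j\nu_j.$$
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_{j,\ell}$. Along $\Sigma$, the product $\Upsilon:=dt\wedge d\sigma_1\wedge\cdots\wedge d\sigma_k$ is a well-defined section of $K_X\otimes\mathcal L_1\otimes\cdots\otimes\mathcal L_k$. By adjunction it corresponds to $\pm dt|_\Sigma$, so its divisor is $R_{j,\ell}$. Put
$$\Psi_\ell(t):=\sum_{z\in\Sigma\cap X_t}\log\|\Upsilon(z)\|.$$
The Lelong--Poincar\'e formula gives
\begin{equation}\label{e:PL}
\pi_*R_{j,\ell}=\ddc\Psi_\ell+\pi_*\big((\kappa+p\,\omega_j+(k-p)\omega)\wedge[\Sigma]\big).
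\end{equation}

Let $\E_z$ be the expectation conditioned on $z\in\Sigma$. Under it, the $\ell_a$ are independent standard Gaussian vectors in the hyperplanes $\{\sigma_a(z)=0\}$. The real Jacobian of $(\sigma_a)$ along $X_t$ is a constant times $\|\Upsilon\|^2/\|dt\|^2$. Choose the constant in the metric of $K_X$ suitably. Then the Kac--Rice formula (see \cite{AW}), which here is the area formula on the incidence manifold, reads
$$\E\sum_{z\in\Sigma\cap X_t}G(z,\ell)=\int_{X_t}\E_z\big[G\,\|\Upsilon\|^2\big]\,\lambda_t$$
for Borel functions $G\geq0$. Taking $G$ independent of $\ell$ and using Lemma \ref{L:curves}, we get $\E_z\|\Upsilon\|^2=J_j(z)$.

Under $\E_z$, the value $\Upsilon(z)$ is linear in each $\ell_a$. A complex Gaussian linear form has $L^4$ norm equal to $2^{1/4}$ times its $L^2$ norm. Induction on the number of variables, using Minkowski's inequality, then gives $\E_z\|\Upsilon\|^4\leq2^kJ_j^2$. So where $J_j>0$, the variable $Q:=\|\Upsilon\|^2/J_j$ satisfies
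$$\E_zQ=1,\qquad\E_z|Q\log Q|\leq1+\E_zQ^2\leq1+2^k.$$
Consequently $\E|\Psi_\ell(t)|$ is locally bounded on $\Delta^*$, and
$$\E\Psi_\ell(t)=\frac12\int_{X_t}J_j\big(\log J_j+\E_z[Q\log Q]\big)\lambda_t=\frac12d^{pj}\Lambda_j(t)+O(D_j).$$
Take the expectation in \eqref{e:PL} and divide by $D_j$. The lemma holds with $u_j:=D_j^{-1}\E\Psi_\ell$ and $\gamma_j:=c_0^{-1}\pi_*\big((\kappa+p\,\omega_j+(k-p)\omega)\wedge\alpha_j\big)$.
\end{proof}

\section{Global core estimates}\label{S:global}

In this section we verify conditions (a) and (b) for families over $\Qb$.

\subsection{A Jensen--Liouville inequality}

For a polynomial $P$, let $\|P\|_1$ be the sum of the moduli of its coefficients. The next lemma is a form of the arithmetic B\'ezout inequality. Its proof uses Canny's perturbation \cite{Ca} and a bound for resultants which is a case of \cite{So}.

\begin{lemma}\label{L:JL}
Let $P_0,\ldots,P_m\in\Z[t,z,\ell]$, where $z\in\C^m$ and $\ell$ is a standard complex Gaussian vector. Let $\delta_a\geq1$ be an integer which bounds both the total degree of $P_a$ and $\log\|P_a\|_1$. For each $\ell$, let $\mathcal N(\ell)$ be the sum of $\log^+(1/|t|)$ over the isolated common zeros $(t,z)\in\C^*\times\C^m$, counted with multiplicity. Then
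$$\E\,\mathcal N\leq C\,\delta_0\cdots\delta_m,$$
where $C$ depends only on the number of variables.
\end{lemma}

\begin{proof}
Put $\Pi:=\delta_0\cdots\delta_m$. Consider forms $G_a$ of degree $\delta_a$ in $z_0,\ldots,z_m$. Their resultant is an integer polynomial in the coefficients, homogeneous of degree $\Pi/\delta_a$ in those of $G_a$. It is normalized by $\Res(z_0^{\delta_0},\ldots,z_m^{\delta_m})=1$. So $\Res\big((G_a+\epsilon z_a^{\delta_a})_a\big)$ is monic in $\epsilon$.

If all $\|G_a\|_1\leq1$, every root $\epsilon$ has modulus at most $1$. To see this, take a common zero and use the equation indexed by its largest coordinate. Hence $|\Res(G)|\leq1$ in this case, and by homogeneity
\begin{equation}\label{e:res}
|\Res(G)|\leq\prod_a\|G_a\|_1^{\Pi/\delta_a}\qquad\text{in general.}
\end{equation}

Homogenize $P_a$ in $z$ to degree $\delta_a$, and put
$$\mathcal R(\epsilon,t,\ell):=\Res\big((P_a+\epsilon z_a^{\delta_a})_a\big)\in\Z[\epsilon,t,\ell].$$
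This polynomial is nonzero, and its degree in $\ell$ is at most $(m+1)\Pi$. Let $Q(t,\ell)$ be its lowest nonzero coefficient with respect to $\epsilon$. Let $Q_0(\ell)$ be the lowest nonzero coefficient of $Q$ with respect to $t$.

Fix $\ell$ with $Q_0(\ell)\neq0$. We claim that the order of $Q(\cdot,\ell)$ at any $t_1$ is at least the total multiplicity of the isolated zeros above $t_1$. Indeed, add to the system the terms $\epsilon z_a^{\delta_a}$ with $\epsilon\neq0$ small, and then much smaller generic affine functions of $(t,z)$. The isolated zeros split into simple zeros with pairwise distinct $t$-coordinates. Each of these coordinates is a root of the perturbed resultant. The claim follows by applying Hurwitz's theorem twice.

By the claim and Jensen's formula,
$$\mathcal N(\ell)\leq\max_{|t|=1}\log|Q(t,\ell)|-\log|Q_0(\ell)|.$$
By \eqref{e:res} and Cauchy's inequality on $|\epsilon|=1$, the first term is at most
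$$(m+1)\Pi\log\big(2e\max(1,\|\ell\|)\big).$$
Its expectation is $O(\Pi)$.

Let $c\,\ell^\beta$ be the lexicographically leading term of $Q_0$. The Gaussian law is invariant under rotation of each coordinate. Applying Jensen's formula one variable at a time, we get $\E\log|Q_0|\geq\E\log|c\,\ell^\beta|$. Since $c$ is a nonzero integer, this is at least $-C|\beta|\geq-C\Pi$.
\end{proof}

\subsection{The Dini conditions}

\begin{proposition}\label{P:global}
Every admissible family defined over $\Qb$ satisfies {\rm(a)} and {\rm(b)}.
\end{proposition}

\begin{proof}
The data are defined over a number field. Regard the projective variety containing $X$ as a smooth scheme of dimension $k+1$ over $\Q$. The part of it where $t$ and the coefficients of $F$ are regular is covered by finitely many open sets $V$ with the following properties.
\begin{itemize}
\item $V$ is embedded over $\Q$ in an affine space with coordinates $(t,z_1,\ldots,z_m)$.
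\item The coefficients of $F$, and the components of nowhere vanishing lifts $\tilde x,\tilde y$ of $x,y$, are among the $z_i$.
\item $V$ is open in the zero set of polynomials $G_1,\ldots,G_{m-k}\in\Z[t,z]$ whose differentials are independent along $V$.
\end{itemize}
Then $X^*$ is covered by open subsets of the manifolds $V(\C)$. The other complex points of $V$ only add nonnegative terms to $\mathcal N$.

In each chart, the components of $A_j$ belong to $\Z[t,z]$. They satisfy
$$\deg A_{j+1}\leq d\deg A_j+1,\qquad\|A_{j+1}\|_1\leq C\|A_j\|_1^d.$$
So their degrees and logarithmic norms are at most $Cd^j$.

Let $q\in\{p,p+1\}$. Apply Lemma \ref{L:JL} to the $m+1$ polynomials
$$G_1,\ldots,G_{m-k},\qquad\ell_1(A_j),\ldots,\ell_q(A_j),\qquad\ell_{q+1}(\tilde y),\ldots,\ell_{k+1}(\tilde y).$$
Almost surely their zeros in $X^*$ are isolated. Summing over the charts and using Crofton's formula, we obtain
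\begin{equation}\label{e:dini}
\int_{X^*}L\ \omega_j^q\wedge\omega^{k+1-q}\leq Cd^{qj}.
\end{equation}
Thus $\int L\,d\nu_j\leq C$. By Lemma \ref{L:basic}(3), $\nu_j\to\nu$ on $\Delta^*$, and (a) follows.

Next apply Lemma \ref{L:JL} to $G_1,\ldots,G_{m-k}$, to the $k$ polynomials $\sigma_a$ defining $\Sigma_{j,\ell}$, and to the Jacobian determinant of these $m$ polynomials with respect to $z$. This determinant has degree and logarithmic norm at most $Cd^j$. On $\Sigma_{j,\ell}$ it equals $\Upsilon$ up to a unit. So almost surely the zeros of the system in $X^*$ are isolated and, with their multiplicities, form the divisor $R_{j,\ell}$ in the chart. Hence
$$\E\int L\,d(\pi_*R_{j,\ell})\leq Cd^{(p+1)j}.$$
Dividing by $D_j$ gives (b).
\end{proof}

\section{Local core estimates}\label{S:local}

In this section we assume (a) and (b). Let $0<\delta<1$ and let $t_0\in\Delta^*$ be close to $0$. Put $L_0:=L(t_0)$ and define integers $j<n$ by
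\begin{equation}\label{e:levels}
d^j\leq\delta L_0<d^{j+1},\qquad d^{n-1}<L_0/\delta\leq d^n.
\end{equation}
At level $n$, the function $h_n$ is within $C\delta$ of $h$ near $t_0$. At level $j$, condition (b) shows that few sheets are ramified near $t_0$. We use the entropy to pass from one level to the other.

We have $n-j\leq2+2\log_d(1/\delta)$. So we can fix $K\geq6$, \emph{depending on $\delta$ but not on $t_0$}, such that
\begin{equation}\label{e:K}
(n-j+1)/K\leq\delta.
\end{equation}
Consider the discs
$$U:=\{|t-t_0|<|t_0|^2\},\qquad U':=\{|t-t_0|<|t_0|^K\}.$$
On $U$ we have $L_0/2\leq L\leq2L_0$. The constants $C$ below do not depend on $\delta$, $K$ or $t_0$.

\subsection{Branching and area}

\begin{proposition}\label{P:local}
If $|t_0|$ is small enough in terms of $\delta$, then $\rho_n(U')\leq C\delta$ and $\nu_n(U')\leq\delta^2$.
\end{proposition}

\begin{proof}
Choose a smooth function $\xi$ with values in $[0,1]$, equal to $0$ on $(-\infty,3]$ and to $1$ on $[K,\infty)$, with $\int|\xi''|\leq C/K$. Put
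$$\chi(t):=\xi\Big(L_0^{-1}\log\frac1{|t-t_0|}\Big).$$
Then $\chi$ has compact support in $U$ and equals $1$ on $U'$. The measure $\ddc\chi$ has total variation at most $C/(KL_0)$. So for any function $u$ and any $A>0$,
\begin{equation}\label{e:cutoff}
|u|\leq AL\ \text{ on }U\qquad\Longrightarrow\qquad|\langle\ddc u,\chi\rangle|\leq CA/K.
\end{equation}
By Lemma \ref{L:basic}(3), this gives for every $i\geq0$
\begin{equation}\label{e:nui}
\langle\nu_i,\chi\rangle\leq\nu(U)+Cd^{-i}/K.
\end{equation}
By (a), we have $L_0\,\nu(U)\leq2\int_UL\,d\nu\to0$ as $t_0\to0$. Taking $i=n$ in \eqref{e:nui}, we see that $\nu_n(U')\to0$. This proves the second assertion.

By Lemmas \ref{L:entropy} and \ref{L:branch}, we have $|u_n-u_j|\leq C(n-j)L$ and
$$\rho_n=\rho_j+\ddc(u_n-u_j)+\gamma_n-\gamma_j.$$
Test this identity against $\chi$ and use \eqref{e:cutoff} and \eqref{e:nui}:
$$\rho_n(U')\leq\rho_j(U)+C\,\frac{n-j+1}K+Cd^n\nu(U).$$
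By (b) and \eqref{e:levels}, the first term is at most $Cd^j/L_0\leq C\delta$. The second is at most $C\delta$ by \eqref{e:K}. The third is at most $C\delta^{-1}L_0\,\nu(U)$, which tends to $0$ with $t_0$.
\end{proof}

\subsection{Oscillation on small discs}

We use the area--diameter inequality of \cite[Appendice]{BD}. It says that for a holomorphic map from a disc to $\P^M$, the image of the concentric disc of half the radius has diameter at most $C\sqrt{\rm area}$.

\begin{proposition}\label{P:osc}
If $|t_0|$ is small enough in terms of $\delta$, then
$$|h(t)-h(t_0)|\leq C\delta\qquad\text{for}\quad|t-t_0|<|t_0|^{K+1}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{L:basic}(1) and \eqref{e:levels}, it is enough to prove the estimate for $h_n$.

The Fubini--Study forms of the various Hermitian norms on $\C^{M+1}$ realize all positive Hermitian forms at any given point. So their products span the forms of bidegree $(k-p,k-p)$ at each point of $X$. By a partition of unity, $\Phi$ is a finite sum of forms $\phi\,\Omega$, where $\phi$ is a smooth function and $\Omega$ is a product of $k-p$ such Fubini--Study forms. We may assume $\Phi=\phi\,\Omega$.

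A change of Hermitian norm multiplies the law of a random hyperplane by a bounded density. By Lemma \ref{L:curves}, there is thus a bounded function $\beta$, independent of $n$ and $t$, such that
$$h_n(t)=d^{-pn}\,\E\Big[\beta(\ell)\sum_{z\in\Sigma_{n,\ell}\cap X_t}\phi(z)\Big].$$

Fix a generic $\ell$. Let $r(\ell)$ be the degree of $R_{n,\ell}$ over $U'$, and $a(\ell)$ the area of $\Sigma_{n,\ell}$ over $U'$. By the Riemann--Hurwitz formula, a component of degree $q\geq2$ over $U'$ has at least $q-1\geq q/2$ ramification points, counted with multiplicity. So these components have total degree at most $2r(\ell)$.

The other components are graphs over $U'$, and there are at most $D_n$ of them. The points $t$ and $t_0$ lie in the disc concentric with $U'$ of half the radius. Apply the area--diameter inequality to each graph, and then the Cauchy--Schwarz inequality:
$$\Big|\sum_{\Sigma_{n,\ell}\cap X_t}\phi-\sum_{\Sigma_{n,\ell}\cap X_{t_0}}\phi\,\Big|\leq C\,r(\ell)+C\sqrt{D_n\,a(\ell)}.$$
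We have $\E r=D_n\rho_n(U')$ and $\E a\leq d^{pn}\nu_n(U')$. Taking expectations,
$$|h_n(t)-h_n(t_0)|\leq C\rho_n(U')+C\sqrt{\nu_n(U')}.$$
Proposition \ref{P:local} completes the proof.
\end{proof}

\section{Proof of the criterion}\label{S:proof}

The following lemma replaces \cite[Lemme 3.6]{BDM}. It needs no radial bound on the Laplacian, and it concludes only for averages.

\begin{lemma}\label{L:dini}
Let $h$ be a bounded continuous function on $\Delta^*$ which vanishes near $\partial\Delta$. Assume that $\sigma:=\ddc h$ is a measure on $\Delta^*$ with $\int L\,d|\sigma|<\infty$. Then for each fixed $K\geq2$, the mean of $h$ on the disc $\{|t-t_0|<|t_0|^K\}$ tends to $\int\log|s|\,d\sigma(s)$ as $t_0\to0$.
\end{lemma}

\begin{proof}
Extend $h$ by zero to $\C^*$ and put $u(t):=\int\log|t-s|\,d\sigma(s)$. Then $H:=h-u$ is harmonic on $\C^*$. The mean of $|u|$ on a small circle centered at $0$ is at most $\int L\,d|\sigma|$. So the circular means of $|H|$ are bounded, and $H$ extends harmonically across $0$.

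At infinity, $H=-\sigma(\Delta^*)\log|t|+o(1)$. The mean value property gives $\sigma(\Delta^*)=0$, and then $H=0$.

The mean of $h$ on the disc is therefore $\int k_{t_0}\,d\sigma$, where $k_{t_0}(s)$ is the mean of $\log|t-s|$ on that disc. The function $k_{t_0}(s)$ differs from $\log\max(|t_0-s|,|t_0|^K)$ by at most $1/2$. It equals $\log|t_0-s|$ when $s$ is outside the disc. Hence $k_{t_0}(s)\to\log|s|$ for each $s\neq0$.

Either $|t_0-s|\geq|s|/2$ or $|t_0|\geq|s|/2$. In both cases $|k_{t_0}(s)|\leq CK\,L(s)$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main_3}]
The last assertion is Proposition \ref{P:global}. Assume now (a) and (b). By (a), the current $\log|t|\cdot\Theta^p$ has finite mass.

Fix $\Phi$ as in Section \ref{S:prep}. By Lemma \ref{L:basic}, the function $h$ satisfies the hypotheses of Lemma \ref{L:dini}, and the limit given there is
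$$h_*:=\int_{X^*}\log|t|\ \Theta^p\wedge\ddc\Phi=\big\langle\ddc(\log|t|\cdot\Theta^p),\Phi\big\rangle.$$
This number does not depend on $K$.

Let $0<\delta<1$ and take $K$ as in Section \ref{S:local}. By Proposition \ref{P:osc}, for small $t_0$ the value $h(t_0)$ differs by at most $C\delta$ from the mean of $h$ on $\{|t-t_0|<|t_0|^{K+1}\}$. Lemma \ref{L:dini} then gives
$$\limsup_{t_0\to0}|h(t_0)-h_*|\leq C\delta.$$
Since $\delta$ is arbitrary, $h(t_0)\to h_*$.
\end{proof}

\section{Endomorphisms and H\'enon maps}\label{S:appl}

\subsection{Convergence on a model}

\begin{proof}[End of the proof of Theorem \ref{T:main_1}]
Choose a smooth projective variety $X$ over $\Qb$ with a morphism $X\to Y$ which is an isomorphism over $B^\circ$, such that the projection $x:X\to\P^k$ is a morphism. Choose $t$ and an embedding $y$ over $\Qb$. Choose a lift $F_t$ of $f_t$ whose coefficients are defined over $\Qb$ and regular at $t=0$.

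The components of $F$ have no common zero over the function field of $B$. By the Nullstellensatz, $\|F_t(v)\|\geq|t|^c\|v\|^d$ for some $c>0$, all $v$ and all small $t\neq0$. So we have an admissible family over $\Qb$, and $\Theta|_{X_t}$ is the Green current of $f_t$. Apply Theorem \ref{T:main_3} and push forward to $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(1) Let $X$ be a resolution of the given model such that $x:X\to\P^N$ is a morphism. For small $t\neq0$, the fiber $X_t$ is smooth, connected and birational to $Z_t$. As above, we get an admissible family over $\Qb$. The Green current has continuous potentials, so $T_t^p\wedge[Z_t]$ is the push-forward of $(x^*T_t|_{X_t})^p$. Theorem \ref{T:main_3} applies.

(2) By \cite[Corollary 2.2]{Fak}, a polarized endomorphism over an infinite field is the restriction of an endomorphism of $\P^N$, for an embedding given by a power of the polarization. Apply this over $\Qb(B)$ and use (1).

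(3) Let $f_t$ be H\'enon maps of degree $d\geq2$. Then $f_t^{-1}$ also has degree $d$, and the two maps have disjoint indeterminacy sets in $\P^2$. As in \cite{Di}, we consider the map $(u,v)\mapsto(f_t(u),f_t^{-1}(v))$ of $\C^4$. Let $F_t$ be its homogenization, multiplied by a power of $t$ so that its coefficients are regular at $0$. Let $X$ be a smooth model over $\Qb$ dominating the given one, on which $x(u):=[1:u:u]\in\P^4$ is a morphism. Then $x_j(u)=[1:f_t^j(u):f_t^{-j}(u)]$.

We check \eqref{e:adm}. Fix $u\in\C^2$ and put $a_i:=\log^+\|f_t^i(u)\|$ for $i\in\Z$. As the indeterminacy sets are disjoint, the Nullstellensatz gives $c_1>0$ such that
\begin{equation}\label{e:henon}
\max(a_{i+1},a_{i-1})\geq da_i-c_1L\qquad\text{for all }i\in\Z.
\end{equation}
We claim that $\max(a_{j+1},a_{-j-1})\geq d\max(a_j,a_{-j})-dc_1L$ for $j\geq0$. For $j=0$ this follows from \eqref{e:henon}. For $j\geq1$ we may assume by symmetry that $a_j\geq a_{-j}$. We may also assume that $a_j>c_1L$, since otherwise the claim is trivial.

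Suppose $a_{j+1}<da_j-c_1L$. Then \eqref{e:henon} gives $a_{j-1}\geq da_j-c_1L>a_j$. Applying \eqref{e:henon} repeatedly, we get $a_j<a_{j-1}<\cdots<a_{-j}$, a contradiction. This proves the claim.

The claim gives \eqref{e:adm} on $\C^2$, and hence on $\P^2$ by continuity. So the family is admissible. On $\C^2$ we have $T_t=\ddc\max(G_t^+,G_t^-)$, where $G_t^\pm$ are the Green functions of $f_t^{\pm1}$. The measure $T_t^2$ has no mass on the line at infinity. It equals $\ddc G_t^+\wedge\ddc G_t^-$, which is the measure of maximal entropy \cite{BS,BLS}. We conclude by Theorem \ref{T:main_3} with $p=k=2$.
\end{proof}

\subsection{Masses of subvarieties}

\begin{proof}[Proof of Theorem \ref{T:main_2}]
Let $X$ be as in the proof of Theorem \ref{T:main_1}, and take $p=k$. Reduction commutes with $X\to Y$. Replacing $W$ by its preimage, we may assume $Y=X$.

Choose homogeneous polynomials $I_1,\ldots,I_s$ over $\Qb$, of the same degree $e_0$ in $y$, which define $W$ in $X$. Scale them so that
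$$\varphi:=\log\big(\max_a|I_a|/\|y\|^{e_0}\big)\leq0.$$
For a valuation $v\in\P^{k,\an}$, normalized by $v(t)=1$, let $v(I)\geq0$ be its value on the ideal generated by the $I_a$. Then $\red^{-1}(W)=\{v(I)>0\}$.

For an integer $q\geq1$, the function $\min(q|\varphi|/L,1)$ extends continuously to the hybrid space, with values $\min(q\,v(I),1)$ on $\P^{k,\an}$. So Theorem \ref{T:Favre} gives
\begin{equation}\label{e:tau}
\tau_q:=\lim_{t\to0}\int\min(q|\varphi|/L,1)\,d\mu_t=\int\min(q\,v(I),1)\,d\mu^\an.
\end{equation}
As $q\to\infty$, the numbers $\tau_q$ increase to $\tau:=\mu^\an(\red^{-1}(W))$.

For $A>0$ we have $\min(q|\varphi|/L,1)\leq{\bf 1}_{\{\varphi\leq-A\}}+qA/L$, and the set $\{\varphi\leq-A\}$ is closed. By Theorem \ref{T:main_1}, $\tau_q\leq\mu_0(\{\varphi\leq-A\})$. Letting $A$ and $q$ tend to infinity, we get $\tau\leq\mu_0(W)$.

We turn to the reverse inequality. The constants below do not depend on $q$ or $A$. Let $\mathbf s_q$ be the vector with components $I_a^q$ and $t\,y_i^{e_0q}$. It does not vanish on $X^*$. Put
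$$\varphi_q:=q^{-1}\log\|\mathbf s_q\|-e_0\log\|y\|,\qquad\omega^{(q)}:=\ddc\log\|\mathbf s_q\|\quad\text{on }X^*.$$
Then
\begin{equation}\label{e:phiq}
|\varphi_q-\max(\varphi,-L/q)|\leq C,\qquad\ddc\varphi_q=q^{-1}\omega^{(q)}-e_0\,\omega.
\end{equation}

Add the functions $I_a(\tilde y)$ to the coordinates in the proof of Proposition \ref{P:global}. A random linear form in $\mathbf s_q$ then has degree and logarithmic norm at most $Cq$, and the number of its random coefficients does not depend on $q$. As in \eqref{e:dini}, Lemma \ref{L:JL} gives
$$\int_{X^*}L\ \omega_j^k\wedge\omega^{(q)}\leq Cq\,d^{kj}.$$
Let $j\to\infty$ and use (a). We find that the Laplacian $\sigma_q:=\pi_*(\Theta^k\wedge\ddc\varphi_q)$ of the function $t\mapsto\int\varphi_q\,d\mu_t$ satisfies $\int L\,d|\sigma_q|\leq C$.

Let $M_q(r)$ be the mean of this function on the circle $\{L=r\}$, for $r\geq r_1:=1+\log(1/r_0)$. The distribution $M_q''$ is the image of $\sigma_q$ under $L$, so $\int r\,|M_q''|\leq C$. Hence $M_q'$ has a limit at infinity, and the integral of the absolute difference between $M_q'$ and this limit is at most $C$. By \eqref{e:tau} and \eqref{e:phiq}, the limit is $-\tau_q/q$, and $|M_q(r_1)|\leq C$. Therefore
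$$M_q(r)\geq-\tau_q\,r/q-C\geq-\tau\,r/q-C.$$

Take $r=qA$. On the circle $\{L=qA\}$ we have $\varphi_q\leq\max(\varphi,-A)+C$, and the function $\max(\varphi,-A)$ is continuous on $X$. Letting $q\to\infty$ and using Theorem \ref{T:main_1}, we obtain
$$-A\,\mu_0(W)\geq\int\max(\varphi,-A)\,d\mu_0\geq-\tau A-C.$$
Dividing by $A$ and letting $A\to\infty$ gives $\mu_0(W)\leq\tau$.
\end{proof}

\end{document}
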